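\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Oh}{\mathcal{O}}

\title{Whittaker functions with one or both parameters large:\\
a short proof of the uniform Bessel and Airy expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunster recently obtained expansions of the Whittaker functions $W_{\kappa,\mu}(\kappa z)$ and $M_{\kappa,\pm\mu}(\kappa z)$ as $\kappa\to\infty$, uniform for $0\le\mu\le(1-\delta_0)\kappa$. They involve Bessel functions in a left half-plane and Airy functions in a right half-plane, and were derived from two general turning point theories. Here both results are proved by one elementary argument, with the same coefficients and the same uniformity. The only estimate for large $\kappa$ is made on the vertical line that bounds the half-plane. This line stays away from the pole and the turning points, so their coalescence does not affect the estimate. The maximum principle then carries the expansions over the whole half-plane, and shows at the same time that their coefficients are analytic there.
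\end{abstract}

\section{Introduction}

Whittaker's equation
\begin{equation}\label{ode}
\frac{d^2w}{dt^2}=\left\{\frac14-\frac{\kappa}{t}+\frac{\mu^2-\frac14}{t^2}\right\}w
\end{equation}
has the standard solutions $W_{\kappa,\mu}(t)$ and $\mathbf M_{\kappa,\pm\mu}(t)=M_{\kappa,\pm\mu}(t)/\Gamma(1\pm2\mu)$; see \cite[\S13.14]{DLMF}. The two main theorems of Dunster \cite{D26W} expand them in terms of Bessel and Airy functions as $\kappa\to\infty$, uniformly for
\begin{equation}\label{range}
0\le\mu\le(1-\delta_0)\kappa,
\end{equation}
with $\delta_0\in(0,1)$ fixed. The aim of this paper is to prove both theorems in full by one short argument.

Earlier uniform approximations for these functions include those of Skovgaard \cite{Sk66} and Olver \cite{Ol80}. The range \eqref{range} was treated by Dunster in \cite{D89}. In the classical method used there \cite{BD86,Ol97}, the coefficients are nested integrals and the error analysis needs auxiliary weight and modulus functions. The explicit coefficients of \cite{D26W} come from two newer theories, one for a turning point coalescing with a double pole \cite{D26T} and one for a simple turning point \cite{DGS17,DGS21}. Each first establishes Liouville--Green (LG) expansions in an unbounded domain that surrounds the critical points, and then fills in the hole by Cauchy's formula. For \eqref{ode} this calls for three recessive solutions, their connection coefficients, and four families of paths whose reach is read off from the level curves of the LG variable.

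Our observation is that the critical points need not be surrounded. A vertical line between the two turning points is an admissible LG path, and it bounds both a Bessel half-plane and an Airy half-plane. For \emph{fixed} $\kappa$ and $\mu$, classical formulas show that the coefficient functions are analytic and bounded in the relevant half-plane. Nothing has to be known about the size of this bound, since a bounded analytic function in a half-plane is controlled by its boundary values. A single estimate on the line therefore gives uniformity at the pole, at the turning points and at infinity. No domains of validity have to be determined, no third solution is expanded for large $\kappa$, no expansions are patched between sectors, and integer values of $2\mu$ need no limiting argument.

Several ingredients are taken from earlier work. The variable $\zeta$ is that of Boyd and Dunster \cite{BD86}. Defining the coefficient functions exactly by a pair of solutions goes back to Boyd \cite{Bo87}. Inserting LG expansions of exponential form (\cite[Chap.~10]{Ol97}, \cite{D20}) into that definition is the idea of Dunster, Gil and Segura \cite{DGS17}. Our use of the maximum principle is a half-plane counterpart of the closed-contour arguments in \cite{D21,D26T,DGS17}, and the monodromy argument at the pole is familiar from Riemann--Hilbert analysis. No result of these works is assumed. We use only textbook complex analysis and classical fixed-parameter formulas, each stated where it is needed.

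Following the notation of \cite{D26W}, let
\begin{equation}
z=t/\kappa,\quad \alpha=2\mu/\kappa,\quad \sigma=(4-\alpha^2)^{1/2},\quad z_t=2-\sigma,\quad \check z_t=2+\sigma .
\end{equation}
Then \eqref{range} reads $0\le\alpha\le\alpha_0:=2(1-\delta_0)$, so that $\sigma\ge\sigma_0:=(4-\alpha_0^2)^{1/2}>0$. Equation \eqref{ode} becomes
\begin{equation}\label{odez}
\Bigl(2z\frac{d}{dz}\Bigr)^2y=\kappa^2(z-z_t)(z-\check z_t)\,y,\qquad y=z^{-1/2}w .
\end{equation}
We abbreviate $\Gamma_\pm=\Gamma(\kappa\pm\mu+\frac12)$, $\theta=(\kappa-\mu-\frac12)\pi$ and
\begin{equation}\label{N}
N=\left(\frac{2e}{\kappa\sigma}\right)^{\kappa}\left(\frac{2-\alpha}{2+\alpha}\right)^{\mu/2},
\qquad \gamma=\frac{N^2\Gamma_+\Gamma_-}{2\pi},
\end{equation}
and work with the solutions
\begin{equation}\label{wpm}
w_\pm=N^{-1}e^{\mp\mu\pi i}\,W_{-\kappa,\mu}(\kappa ze^{\mp\pi i}),\qquad
w_\tau=\tfrac12\left(e^{i\tau}w_++e^{-i\tau}w_-\right)\quad(\tau\in\mathbb R).
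\end{equation}
In this notation the connection formulas \cite[\S13.14(vii)]{DLMF} are
\begin{equation}\label{conn}
\mathbf M_{\kappa,\mu}(\kappa z)=\frac{N\Gamma_-}{\pi}w_0,\quad
\mathbf M_{\kappa,-\mu}(\kappa z)=\frac{N\Gamma_+}{\pi}w_{2\mu\pi},\quad
W_{\kappa,\mu}(\kappa z)=\frac{N\Gamma_+\Gamma_-}{\pi}w_{-\theta}.
\end{equation}
We also recall that $t^{-\mu-1/2}\mathbf M_{\kappa,\mu}(t)$ is entire, and that \cite[Eq.~13.14.21]{DLMF}
\begin{equation}\label{Winf}
W_{\pm\kappa,\mu}(t)\sim t^{\pm\kappa}e^{-t/2}\qquad(t\to\infty,\ |\arg t|\le\pi).
\end{equation}
Unless stated otherwise, limits in $t$ or $z$ are taken with $\kappa$ and $\mu$ fixed, and fractional powers are principal.

Section~\ref{sec:line} contains the estimate on a vertical line and the passage to a half-plane. Sections~\ref{sec:Bessel} and~\ref{sec:Airy} apply it to the left and right half-planes, and end with Dunster's two theorems (Theorems~\ref{thm:Bessel} and~\ref{thm:Airy}).

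\section{LG expansions on a vertical line}\label{sec:line}

\subsection{The LG variable}

Let $D$ be the $z$-plane cut along $(-\infty,z_t]$ and $[\check z_t,\infty)$. On $D$ define
\begin{equation}\label{xi}
r=-i\{(z-z_t)(\check z_t-z)\}^{1/2},\qquad \beta=\frac{r}{\check z_t-z},\qquad
\xi=\int_{z_t}^z\frac{r(s)}{2s}\,ds .
\end{equation}
As $z\to\infty$ with $\pm\Im z>0$ we have $r\sim\mp z$ and $\beta\to\pm1$. Since $\xi(\bar z)=-\overline{\xi(z)}$ and $w_-(\bar z)=\overline{w_+(z)}$, it is enough to describe the upper half-plane. There, with $h=(1-\frac12\alpha)\pi$ and logarithms that vanish at $\check z_t$,
\begin{equation}\label{xiinf}
\begin{split}
\xi+ih&=\frac r2+\ln\frac{z-2-r}{\sigma}-\frac\alpha2\ln\frac{2z-\alpha^2-\alpha r}{\sigma z}\\
&=-\frac z2+1+\ln\frac{2z}{\sigma}-\frac\alpha4\ln\frac{2+\alpha}{2-\alpha}+\Oh(z^{-1})\qquad(z\to\infty),
\end{split}
\end{equation}
uniformly for $\alpha\in[0,\alpha_0]$. Thus $e^{\kappa\xi}\sim Ne^{-i\kappa h}t^\kappa e^{-t/2}$, where $\kappa h=\theta+\frac12\pi$. Put $u_\pm=(ir)^{1/2}z^{-1/2}w_\pm$. Then \eqref{wpm}--\eqref{Winf} give
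\begin{equation}\label{uinf}
u_+\sim e^{-\kappa\xi-\pi i/4},\qquad
u_-+e^{-2i\theta}u_+\sim\gamma^{-1}e^{\kappa\xi+\pi i/4}\qquad(z\to\infty,\ 0\le\arg z\le\pi).
\end{equation}

For $\Im z>0$ we have $0<\arg z\le\arg(z-z_t)<\arg(z-\check z_t)<\pi$, and $\arg(-r)$ is the mean of the last two arguments. Hence
\begin{equation}\label{mono}
\frac{\partial\,\Re\xi}{\partial\,\Im z}=\Im\Bigl(-\frac r{2z}\Bigr)>0 .
\end{equation}
So $\Re\xi$ increases along every vertical line between the turning points, and by \eqref{xiinf} it runs from $-\infty$ to $+\infty$.

To define the Bessel and Airy variables we shall need the range of $\xi$. The integral \eqref{xi} is the Schwarz--Christoffel map of $\Im z>0$ onto
\[
P=\{\Im\xi<\tfrac12\alpha\pi\}\setminus\{\Re\xi\le0,\ -h\le\Im\xi\le0\},
\]
and it sends $z_t$ and $\check z_t$ to the corners $0$ and $-ih$. The part of $P$ in $\Re\xi\le0$ consists of a half-strip $S$, where $\Im\xi>0$ (empty if $\alpha=0$), and a quadrant $T$, where $\Im\xi<-h$. Their preimages are connected and adjoin $(0,z_t)$ and $(\check z_t,\infty)$, respectively. They do not meet $z_t\le\Re z\le\check z_t$, where $\Re\xi>0$ by \eqref{mono}. Therefore, for $\Im z>0$,
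\begin{equation}\label{ST}
\xi\in P\setminus T\quad(\Re z<\check z_t),\qquad \xi\in P\setminus S\quad(\Re z>z_t).
\end{equation}

\subsection{The coefficients and the error estimate}

Primes denote $d/d\xi$, except on $H_\nu^{(1,2)}$, $\Ai$ and $\mathscr A$. Every equation that we need has the form
\begin{equation}\label{phi}
(\phi y')'=\kappa^2\phi y,\qquad\text{equivalently}\qquad u''=(\kappa^2+\psi)u,
\end{equation}
where $u=\phi^{1/2}y$ and $\psi=(\phi^{1/2})''/\phi^{1/2}$. By \emph{LG coefficients} for $\phi$ we mean functions $E_s$ with
\begin{equation}\label{rec}
E_1'=\tfrac12\psi,\qquad E_{s+1}'=-\tfrac12E_s''-\tfrac12\sum_{j=1}^{s-1}E_j'E_{s-j}'\quad(s\ge1).
\end{equation}
This says that $\Theta=\kappa+\sum E_s'\kappa^{-s}$ formally solves $\Theta'+\Theta^2=\kappa^2+\psi$. The part of this equation that is odd in $\kappa$ shows that the even coefficients may be taken from
\begin{equation}\label{even}
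\sum_{s\ge1}\frac{E_{2s}}{\kappa^{2s}}=-\frac12\ln\Bigl\{1+\sum_{s\ge1}\frac{E_{2s-1}'}{\kappa^{2s}}\Bigr\}.
\end{equation}

Equation \eqref{odez} is the case $\phi=r$. Here $\psi=-z\{z^3+4(1-\alpha^2)z+4\alpha^2\}/r^6$ and
\[
\beta'=\frac{(1-\beta^2)^2(\check z_t\beta^2-z_t)}{4\sigma^2\beta^2}.
\]
As in \cite{D26W}, we denote the coefficients by $\mathrm E_s$ and start from
\begin{equation}\label{E1}
\mathrm E_1=-\frac{5(\sigma+2)\beta^6-3(\sigma+6)\beta^4+3(\sigma-6)\beta^2+5(2-\sigma)}{96\sigma^2\beta^3}.
\end{equation}
Inductively, \eqref{even} defines $\mathrm E_{2s}$ as an even Laurent polynomial in $\beta$ that vanishes at $\beta=\pm1$. Then $d\mathrm E_{2s+1}/d\beta$ is an even Laurent polynomial by \eqref{rec}, and $\mathrm E_{2s+1}$ is defined as its odd primitive. The coefficients of these polynomials are continuous in $\alpha\in[0,\alpha_0]$. We introduce the formal series
\begin{equation}\label{Lambda}
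\Lambda=\sum_{s\ge0}\frac{\lambda_{2s+1}}{\kappa^{2s+1}},\qquad \lambda_{2s+1}=\mathrm E_{2s+1}\big|_{\beta=1}.
\end{equation}

Now fix $\delta_1\in(0,\sigma_0]$, and let $L$ be the line $\Re z=c$, where $c=\check z_t-\delta_1$ or $c=z_t+\delta_1$. (Larger values of $\delta_1$ only shrink the half-planes in the theorems.) \emph{All order estimates on $L$ are uniform for $\alpha\in[0,\alpha_0]$.} On $L$ we have $|z|\ge\delta_1$ and
\begin{equation}\label{size}
|z-z_t|\asymp|z-\check z_t|\asymp|\xi|\asymp|\xi+ih|\asymp|z| .
\end{equation}
For $\xi$ and $\xi+ih$ this follows from \eqref{xiinf} when $|z|$ is large. Otherwise it follows by compactness in $(\alpha,\Im z)$, because $\Re\xi\ne0$ for $z\neq c$ and $0<i\xi(c)<h$. Consequently $|d\xi/dz|\asymp|\beta|\asymp1$ and $\beta'=\Oh(z^{-2})$. The coefficients $E_s=\mathrm E_s$ therefore satisfy
\begin{equation}\label{hyp}
E_s=\Oh(1),\qquad E_s'=\Oh(z^{-2})\qquad(z\in L,\ s\ge1).
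\end{equation}

Consider any equation \eqref{phi} whose LG coefficients satisfy \eqref{hyp}. We claim that if $u$ is a solution with $u\sim e^{\mp\kappa\xi}$ as $z\to c\pm i\infty$, then for each $n\ge1$
\begin{equation}\label{LG}
u=\exp\Bigl\{\mp\kappa\xi+\sum_{s=1}^n\frac{E_s(z)-E_s(c\pm i\infty)}{(\mp\kappa)^s}\Bigr\}\{1+\Oh(\kappa^{-n})\}\qquad(\kappa\to\infty),
\end{equation}
uniformly on the whole of $L$.

Take the upper signs, call the sum $\Sigma$, and look for a solution $e^{-\kappa\xi+\Sigma}\eta$. The equation for $\eta$ is
\[
\eta''-2\kappa\eta'=g:=\varrho\eta-2\Sigma'\eta',\qquad \varrho=\psi+2\kappa\Sigma'-\Sigma''-\Sigma'^2 .
\]
By \eqref{rec} and \eqref{hyp} we have $\Sigma'=\Oh(\kappa^{-1}z^{-2})$ and
\[
\varrho=\frac{2E_{n+1}'}{(-\kappa)^n}-\sum_{j,k\le n<j+k}\frac{E_j'E_k'}{(-\kappa)^{j+k}}=\Oh(\kappa^{-n}z^{-2}).
\]
It suffices to solve
\[
\eta(\xi)=1+\int_\xi^\infty\frac{1-e^{2\kappa(\xi-s)}}{2\kappa}\,g(s)\,ds,\qquad
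\eta'(\xi)=-\int_\xi^\infty e^{2\kappa(\xi-s)}g(s)\,ds,
\]
where the path is the image of $L$ from $z$ to $c+i\infty$. By \eqref{mono} the exponentials have modulus at most $1$. The right sides thus define a map on pairs $(\eta,\eta')$ of bounded continuous functions, which has Lipschitz constant $\Oh(\kappa^{-1})$ and moves $(1,0)$ by $\Oh(\kappa^{-n})$. For large $\kappa$ it has a fixed point, with $\eta=1+\Oh(\kappa^{-n})$ on $L$ and $\eta\to1$ at $c+i\infty$. For the lower signs, replace $\kappa$ by $-\kappa$ and integrate towards $c-i\infty$. At each end of $L$, one of the two solutions so constructed tends to zero and the other is unbounded. The condition imposed on $u$ therefore determines it uniquely, and \eqref{LG} follows.

By \eqref{uinf} and its conjugate, \eqref{LG} applies to $e^{\pm\pi i/4}u_\pm$. In view of the parity of $\mathrm E_s$ it gives
\begin{equation}\label{uLG}
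e^{\pm\kappa\xi\pm\pi i/4}u_\pm\sim e^{\Lambda}\exp\sum_{s\ge1}\frac{\mathrm E_s}{(\mp\kappa)^s}\qquad(\kappa\to\infty,\ z\in L).
\end{equation}
Letting $z\to c+i\infty$ in the formula for $u_-$ and comparing with \eqref{uinf}, we also get
\begin{equation}\label{gamma}
\gamma\sim e^{-2\Lambda}\qquad(\kappa\to\infty),
\end{equation}
uniformly in $\alpha$. Products and exponentials of formal series are understood to be expanded in powers of $1/\kappa$. As the coefficients are bounded, one may equally truncate each series first.

\subsection{From the line to a half-plane}

Let $H$ be one of the two closed half-planes bounded by $L$. In each application there will be a function $p$, independent of $\kappa$ and analytic on $H\cap D$ with $\Re(ip)>0$, and two solutions $C_\pm$ of \eqref{phi} with $\phi=p$. Then $pC_\pm'$ solve \eqref{phi} with $\phi=1/p$. Hence
\[
v_\pm=(ip)^{1/2}C_\pm,\qquad \tilde v_\pm=\kappa^{-1}(ip)^{1/2}C_\pm'
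\]
solve the second form of \eqref{phi} for $\phi=p$ and $\phi=1/p$, respectively. We shall verify three conditions. The first two are as follows.
\begin{enumerate}
\item[(i)] There are LG coefficients $e_s$ for $p$ and $\tilde e_s$ for $1/p$ that satisfy \eqref{hyp} and vanish at $c\pm i\infty$. Also $1/p=\Oh(|z|^{-m})$ on $L$, for some fixed $m>0$.
\item[(ii)] $v_\pm\sim\mp\tilde v_\pm\sim e^{\mp\kappa\xi\mp\pi i/4}$ as $z\to c\pm i\infty$, and $v_+\tilde v_--v_-\tilde v_+=2$.
\end{enumerate}
With $\chi=z^{1/2}(ip)^{1/2}(ir)^{-1/2}$, define the coefficient functions
\begin{equation}\label{AB}
\begin{aligned}
A&=\frac{u_+\tilde v_--u_-\tilde v_+}{2}=\frac{i}{2\kappa\chi}\left(w_+\,pC_-'-w_-\,pC_+'\right),\\
B&=\frac{u_-v_+-u_+v_-}{2p}=\frac{i}{2\chi}\left(w_-C_+-w_+C_-\right).
\end{aligned}
\end{equation}
By Cramer's rule they are the unique solution of $u_\pm=Av_\pm+pB\tilde v_\pm$. Equivalently, with $C_\tau$ formed from $C_\pm$ as in \eqref{wpm},
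\begin{equation}\label{rep}
w_\tau=\chi\left\{C_\tau A+\kappa^{-1}pC_\tau'B\right\}\qquad\text{for all }\tau .
\end{equation}
The third condition, like the second, involves no uniformity in the parameters.
\begin{enumerate}
\item[(iii)] For fixed $\kappa$ and $\mu$, the functions $A$ and $B$ extend analytically to $H$, and $A$ and $(1+|z|)^mB$ are bounded there.
\end{enumerate}

Define $q_s$ and $\tilde q_s$ by the formal identities
\begin{equation}\label{q}
\sum_{s\ge0}\frac{q_s}{\kappa^s}=\exp\sum_{s\ge1}\frac{\mathrm E_s+(-1)^se_s}{\kappa^s},\qquad
\sum_{s\ge0}\frac{\tilde q_s}{\kappa^s}=\exp\sum_{s\ge1}\frac{\mathrm E_s+(-1)^s\tilde e_s}{\kappa^s}.
\end{equation}
(Differentiation in $1/\kappa$ gives the recursions by which they are defined in \cite{D26W}.) By (i) and (ii), the estimate \eqref{LG} applies to constant multiples of $v_\pm$ and $\tilde v_\pm$. On multiplying by \eqref{uLG} the factors $e^{\pm\kappa\xi}$ cancel, and on $L$ we obtain
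\[
u_-v_+\sim e^\Lambda\sum_{s\ge0}\frac{q_s}{\kappa^{s}},\qquad
-u_-\tilde v_+\sim e^\Lambda\sum_{s\ge0}\frac{\tilde q_s}{\kappa^{s}} .
\]
The same expansions hold for $u_+v_-$ and $u_+\tilde v_-$, respectively, with $(-\kappa)^s$ in place of $\kappa^s$ in the two sums. So, uniformly on $L$,
\begin{equation}\label{ABexp}
A\sim e^\Lambda\sum_{s\ge0}\frac{\tilde q_{2s}}{\kappa^{2s}},\qquad
B\sim e^\Lambda\sum_{s\ge0}\frac{q_{2s+1}/p}{\kappa^{2s+1}},
\end{equation}
and the remainders for $B$ carry an extra factor $|z|^{-m}$.

It remains to leave the line. Let $\ell=\pm(z-c)$, with the sign that makes $\Re\ell\ge0$ on $H$. Let $X$ be the Banach space of bounded continuous functions on $H$ that are analytic in its interior. The simplest case of the Phragm\'en--Lindel\"of principle states that
\begin{equation}\label{PL}
\sup_H|F|=\sup_L|F|\qquad(F\in X).
\end{equation}
Indeed, apply the maximum principle to $F/(1+\varepsilon\ell)$ and let $\varepsilon\downarrow0$.

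Fix $\alpha$, and let $F_\kappa$ be $A$ or $(1+\ell)^mB$. Since $|1+\ell|\asymp1+|z|$ on $H$, we have $F_\kappa\in X$ by (iii), and \eqref{ABexp} is a uniform expansion $F_\kappa\sim\sum f_s\kappa^{-s}$ on $L$. Suppose that $f_0,\dots,f_{n-1}$ have been extended to elements of $X$, where $n\ge0$. Then
\[
R_\kappa=\kappa^n\Bigl(F_\kappa-\sum_{s<n}f_s\kappa^{-s}\Bigr)
\]
belongs to $X$ and tends to $f_n$ uniformly on $L$ as $\kappa\to\infty$. Applying \eqref{PL} to $R_{\kappa_1}-R_{\kappa_2}$ shows that $R_\kappa$ converges in $X$, and its limit extends $f_n$. Moreover $\sup_H|R_\kappa|=\sup_L|R_\kappa|$, and the right side is bounded independently of $\alpha$ and of large $\kappa$. By induction the expansion holds uniformly on $H$ to all orders.

Each extension agrees with the explicit formula for $f_n$ on $L$, and hence on $H\cap D$ by reflection and the identity theorem. The factor $e^\Lambda$ does not depend on $z$ and can be divided out. We have proved the following.

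\begin{lemma}\label{lem}
Assume \textup{(i)--(iii)}. Then $\tilde q_{2s}$ and $q_{2s+1}/p$ extend analytically to $H$, where they are bounded uniformly in $\alpha$. The expansions \eqref{ABexp} hold as $\kappa\to\infty$, uniformly for $z\in H$ and $\alpha\in[0,\alpha_0]$. The remainders for $B$ carry an extra factor $(1+|z|)^{-m}$.
\end{lemma}

In both applications $C_-(\bar z)=\overline{C_+(z)}$ and $p(\bar z)=-\overline{p(z)}$, so that $A$ and $B$ take conjugate values at conjugate points. Bounds and limits need therefore be checked only for $\Im z\ge0$.

\section{Bessel expansions}\label{sec:Bessel}

Let $H$ be the half-plane $\Re z\le\check z_t-\delta_1$. The Bessel variable $\zeta$ is defined by
\begin{equation}\label{zeta}
\xi=\int_{\alpha^2}^{\zeta}\frac{(\alpha^2-s)^{1/2}}{2s}\,ds=p-\alpha\artanh\frac p\alpha,
\qquad p=-i(\zeta-\alpha^2)^{1/2},
\end{equation}
initially for $\Im\zeta>0$, where $p$ lies in the fourth quadrant. For $\alpha=0$ this means $\xi=p$. Our $p$ is the variable $\hat\beta$ of \cite{D26W}.

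The integral is the Schwarz--Christoffel map of $\Im\zeta>0$ onto $P\setminus T$. By \eqref{ST}, $\zeta(z)$ is therefore a univalent map of the quadrant $\Re z<\check z_t$, $\Im z>0$ into $\Im\zeta>0$. The boundary correspondence gives it real increasing values on $(-\infty,\check z_t)$, with $\zeta(0)=0$ and $\zeta(z_t)=\alpha^2$. By reflection, $\zeta$ is analytic and univalent for $\Re z<\check z_t$. From \eqref{xi} and \eqref{zeta},
\begin{equation}\label{chiB}
p\frac d{d\xi}=2\zeta\frac d{d\zeta},\qquad \chi^2=\frac{\zeta}{d\zeta/dz}.
\end{equation}
In particular $z^{-1/2}\chi$ is analytic and nonzero on $H$. With $\nu=2\mu$, Bessel's equation shows that
\begin{equation}\label{CB}
C_\pm=(\tfrac12\pi\kappa)^{1/2}H_\nu^{(1,2)}(\kappa\zeta^{1/2})
\end{equation}
solve \eqref{phi} with $\phi=p$. We check the three conditions with $m=1$.

\medskip\noindent\emph{Condition} (i).
Here $p'=1-\alpha^2/p^2$, and \eqref{rec}, integrated from $p=\infty$, gives
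\begin{equation}\label{eB}
e_1=\frac{3p^2-5\alpha^2}{24p^3},\qquad \tilde e_1=-\frac{9p^2-7\alpha^2}{24p^3}.
\end{equation}
By induction all the $e_s$ and $\tilde e_s$ are polynomials in $1/p$ and $\alpha^2$ that vanish at $p=\infty$. In view of \eqref{size}, it is thus enough to show that $|\xi|\le6|p|$ on the upper half of $L$. If $|p|<\frac12\alpha$, this follows from the Maclaurin series of $\artanh$. Otherwise, note that $\artanh(p/\alpha)$ has nonnegative real part, and imaginary part in $[-\frac12\pi,0]$. Together with \eqref{mono} this gives $0\le\Re\xi\le\Re p$ and $|\Im\xi|\le|p|+\frac12\pi\alpha\le(1+\pi)|p|$, as required.

\medskip\noindent\emph{Condition} (ii).
Let $z\to\infty$ in $H$ with $0\le\arg z\le\pi$. Then $\Re p\ge\Re\xi\to+\infty$ by \eqref{xiinf}. So \eqref{zeta} yields $\xi=-i\zeta^{1/2}+\frac12\alpha\pi i+o(1)$ and $|p|\sim\frac12|z|$. Hankel's formulas \cite[\S10.17]{DLMF}
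\[
H_\nu^{(1,2)}(x)\sim\mp iH_\nu^{(1,2)\prime}(x)\sim\Bigl(\frac2{\pi x}\Bigr)^{1/2}e^{\pm i(x-\nu\pi/2-\pi/4)}
\qquad(x\to\infty,\ |\arg x|\le\tfrac12\pi)
\]
now give, for both signs,
\begin{equation}\label{vB}
v_\pm\sim\mp\tilde v_\pm\sim e^{\mp\kappa\xi\mp\pi i/4}.
\end{equation}
The expression $v_+\tilde v_--v_-\tilde v_+$ is constant by Abel's identity, and \eqref{vB} shows that it equals $2$.

\medskip\noindent\emph{Condition} (iii).
In the same limit, \eqref{uinf} and $\Re\xi\to+\infty$ give $u_\pm=\Oh(e^{\mp\kappa\xi})$. By \eqref{AB} and \eqref{vB}, $A$ and $zB$ are bounded at infinity.

By \eqref{chiB} and the second expressions in \eqref{AB}, $A$ and $B$ continue analytically along every path in $H\setminus\{0\}$. One positive circuit of the origin has the effect
\[
\frac{w_0}{\chi}\mapsto e^{\nu\pi i}\frac{w_0}{\chi},\qquad
\frac{w_+}{\chi}\mapsto-e^{-\nu\pi i}\frac{w_-}{\chi},\qquad
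C_0\mapsto e^{\nu\pi i}C_0,\qquad C_+\mapsto-e^{-\nu\pi i}C_- .
\]
The first two relations follow from \eqref{conn} and \eqref{wpm}. The last two are $J_\nu(xe^{\pi i})=e^{\nu\pi i}J_\nu(x)$ and $H^{(1)}_\nu(xe^{\pi i})=-e^{-\nu\pi i}H^{(2)}_\nu(x)$; see \cite[\S10.11]{DLMF}. So the pairs $w_\pm/\chi$ and $C_\pm$ undergo the same invertible linear substitution. The system \eqref{rep} is unchanged, and its unique solution $A$, $B$ is single-valued.

Finally, $w_-$ and $C_-$ may be replaced in \eqref{AB} by $2w_0$ and $2C_0$. By the exponents at the regular singularity, $w_0/\chi$, $C_0$ and $pC_0'$ are $\Oh(|z|^\mu)$ as $z\to0$, while $w_+/\chi$, $C_+$ and $pC_+'$ are $\Oh(|z|^{-\mu}\ln(1/|z|))$. Hence $A$ and $B$ are $\Oh(\ln(1/|z|))$, and their singularity at $0$ is removable. This proves (iii).

\subsection{Main Bessel expansions}

Let $\mathrm A_s=\tilde q_{2s}$ and $\mathrm B_s=q_{2s+1}/p$, where \eqref{q} is formed with the $e_s$ and $\tilde e_s$ of this section. Put $A_\nu=(\frac12\pi\kappa)^{1/2}A$, $B_\nu=(2\pi\kappa)^{1/2}B$ and
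\[
\mathscr C_\nu(x,\tau)=\cos(\tau)J_\nu(x)-\sin(\tau)Y_\nu(x),
\]
so that $C_\tau=(\frac12\pi\kappa)^{1/2}\mathscr C_\nu(\kappa\zeta^{1/2},\tau)$. Then \eqref{conn}, \eqref{rep} and Lemma~\ref{lem} give the first theorem of \cite{D26W}.

\begin{theorem}\label{thm:Bessel}
For $\Re z<\check z_t$ and $-\pi\le\arg z\le\pi$,
\begin{gather*}
\mathbf M_{\kappa,\mu}(\kappa z)=\Gamma_-\Phi(0),\qquad
\mathbf M_{\kappa,-\mu}(\kappa z)=\Gamma_+\Phi(2\mu\pi),\\
W_{\kappa,\mu}(\kappa z)=\Gamma_+\Gamma_-\Phi\bigl((\mu-\kappa+\tfrac12)\pi\bigr),
\end{gather*}
where, with the fourth root positive on $(0,\check z_t)$,
\[
\Phi(\tau)=\frac N\pi z^{1/2}\left(\frac{\alpha^2-\zeta}{(z_t-z)(\check z_t-z)}\right)^{1/4}
\left\{\mathscr C_{2\mu}(\kappa\zeta^{1/2},\tau)A_\nu
+\frac\zeta\kappa\frac{\partial\mathscr C_{2\mu}(\kappa\zeta^{1/2},\tau)}{\partial\zeta}B_\nu\right\}.
\]
The functions $A_\nu$, $B_\nu$, $\mathrm A_s$ and $\mathrm B_s$ are analytic for $\Re z<\check z_t$, in particular at $0$ and $z_t$. For any fixed $\delta_0\in(0,1)$ and $\delta_1>0$,
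\[
A_\nu\sim\sqrt{\frac{\kappa\pi}2}\,e^{\Lambda}\Bigl\{1+\sum_{s=1}^\infty\frac{\mathrm A_s}{\kappa^{2s}}\Bigr\},\qquad
B_\nu\sim\sqrt{\frac{2\pi}\kappa}\,e^{\Lambda}\sum_{s=0}^\infty\frac{\mathrm B_s}{\kappa^{2s}}
\]
as $\kappa\to\infty$, uniformly for $0\le\mu\le(1-\delta_0)\kappa$ and $\Re z\le\check z_t-\delta_1$.
\end{theorem}

\section{Airy expansions}\label{sec:Airy}

Now let $H$ be the half-plane $\Re z\ge z_t+\delta_1$. The Airy variable $\check\zeta$ is defined by
\begin{equation}\label{zetaA}
\check\xi:=\xi+ih=\tfrac23p^3,\qquad p=-i(-\check\zeta)^{1/2}.
\end{equation}
For $\Im\check\zeta>0$ this reads $\check\xi=-\frac23\check\zeta^{3/2}$, a conformal map onto the sector $-\pi<\arg\check\xi<\frac12\pi$. This sector contains $(P\setminus S)+ih$. By \eqref{ST} and reflection, as before, $\check\zeta$ is analytic and univalent for $\Re z>z_t$. It is negative on $(z_t,\check z_t)$ and positive on $(\check z_t,\infty)$. We have
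\begin{equation}\label{chiA}
p\frac d{d\xi}=\frac d{d\check\zeta},\qquad \chi^2=\frac1{2\,d\check\zeta/dz}.
\end{equation}
With $x=\kappa^{2/3}\check\zeta$, Airy's equation shows that
\begin{equation}\label{CA}
C_\pm=\pi^{1/2}\kappa^{1/6}e^{\pm i\theta}\{\Ai(x)\pm i\Bi(x)\}
=2\pi^{1/2}\kappa^{1/6}e^{\pm i(\theta+\pi/3)}\Ai(xe^{\mp2\pi i/3})
\end{equation}
solve \eqref{phi} with $\phi=p$. The second equality is \cite[Eq.~9.2.11]{DLMF}. We check the three conditions with $m=\frac13$.

\medskip\noindent\emph{Condition} (i).
Since $p^{\pm1}$ is a constant multiple of $\check\xi^{\pm1/3}$, the recursion \eqref{rec} is solved by
\begin{equation}\label{eA}
e_s=\frac{a_s}{s\check\xi^s},\qquad \tilde e_s=\frac{\tilde a_s}{s\check\xi^s},\qquad a_1=\frac5{72},\quad\tilde a_1=-\frac7{72},
\end{equation}
where $a_{s+1}=\frac12(s+1)a_s+\frac12\sum_{j=1}^{s-1}a_ja_{s-j}$, and likewise for $\tilde a_s$. The condition now follows from \eqref{size}.

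\medskip\noindent\emph{Condition} (ii).
The Wronskian $\mathscr W\{\Ai,\Bi\}=1/\pi$ gives $v_+\tilde v_--v_-\tilde v_+=2$. Let $z\to\infty$ in $H$ with $\Im z\ge0$. Then $\check\zeta\sim(3z/4)^{2/3}$ by \eqref{xiinf}. Hence the formulas \cite[\S9.7(ii)]{DLMF}
\[
\Ai(s)\sim-s^{-1/2}\Ai'(s)\sim\frac{\exp(-\frac23s^{3/2})}{2\pi^{1/2}s^{1/4}}\qquad(s\to\infty,\ |\arg s|\le\tfrac23\pi)
\]
apply at both $s=xe^{-2\pi i/3}$ and $s=x$. Since $(ip)^{1/2}=e^{-\pi i/4}\check\zeta^{1/4}$ and $\kappa h=\theta+\frac12\pi$, the first choice gives $v_+\sim-\tilde v_+\sim e^{-\kappa\xi-\pi i/4}$.

\medskip\noindent\emph{Condition} (iii).
Since $0\notin H$, \eqref{AB} and \eqref{chiA} show that $A$ and $B$ are analytic on $H$. They are unchanged if, in \eqref{AB}, we replace $u_-$ by $u_-+e^{-2i\theta}u_+$ and $C_-$ by $C_-+e^{-2i\theta}C_+$. The latter is a constant multiple of $\Ai(x)$. By \eqref{uinf} and the choice $s=x$ above, each product in the first expressions of \eqref{AB} then has one factor $\Oh(e^{-\kappa\xi})$ and one factor $\Oh(e^{\kappa\xi})$. So $A$ and $pB$ are bounded at infinity, where $|p|\asymp|z|^{1/3}$.

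\subsection{Main Airy expansions}

Let $\check{\mathrm A}_s=\tilde q_{2s}$ and $\check{\mathrm B}_s=q_{2s+1}/p$, where \eqref{q} is now formed with \eqref{eA}. In \cite{D26W} these coefficients are written with $-\check\beta$, $\check\xi$ and $\check\zeta^{1/2}$, where $\check\beta^2=\beta^2$ and the branches of $\check\beta$, $\check\xi$, $\check\zeta^{1/2}$ are positive on $(\check z_t,\infty)$. For $\Im z<0$ those three quantities equal our $\beta$, $\check\xi$ and $p$, so the coefficients are the same analytic functions.

Put $\check A=\gamma A$, $\check B=\gamma\kappa^{-1/3}B$ and
\[
\mathscr A(x,\tau)=\cos(\tau)\Ai(x)-\sin(\tau)\Bi(x),\qquad \mathscr A'=\partial\mathscr A/\partial x,
\]
so that $C_\tau=\pi^{1/2}\kappa^{1/6}\mathscr A(x,\theta+\tau)$. Then \eqref{conn}, \eqref{gamma}, \eqref{rep} and Lemma~\ref{lem} give the second theorem of \cite{D26W}.

\begin{theorem}\label{thm:Airy}
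For $\Re z>z_t$ and $|\arg z|<\frac12\pi$,
\[
W_{\kappa,\mu}(\kappa z)=\check\Phi(0),\qquad
\mathbf M_{\kappa,\pm\mu}(\kappa z)=\frac{\check\Phi\bigl((\kappa\mp\mu-\frac12)\pi\bigr)}{\Gamma_\pm},
\]
where, with the fourth root positive on $(z_t,\infty)$,
\[
\check\Phi(\tau)=\frac{2\pi^{1/2}\kappa^{1/6}}{N}\left(\frac{z^2\check\zeta}{(z-z_t)(z-\check z_t)}\right)^{1/4}
\left\{\mathscr A(\kappa^{2/3}\check\zeta,\tau)\check A+\mathscr A'(\kappa^{2/3}\check\zeta,\tau)\check B\right\}.
\]
The functions $\check A$, $\check B$, $\check{\mathrm A}_s$ and $\check{\mathrm B}_s$ are analytic for $\Re z>z_t$, in particular at $\check z_t$. For any fixed $\delta_0\in(0,1)$ and $\delta_1>0$,
\[
\check A\sim e^{-\Lambda}\Bigl\{1+\sum_{s=1}^\infty\frac{\check{\mathrm A}_s}{\kappa^{2s}}\Bigr\},\qquad
\check B\sim\frac{e^{-\Lambda}}{\kappa^{4/3}}\sum_{s=0}^\infty\frac{\check{\mathrm B}_s}{\kappa^{2s}}
\]
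as $\kappa\to\infty$, uniformly for $0\le\mu\le(1-\delta_0)\kappa$ and $\Re z\ge z_t+\delta_1$.
\end{theorem}

\begin{remark}
For $\delta_1\le\sigma_0$ the two half-planes cover the $z$-plane. Lemma~\ref{lem} shows in addition that the remainders for $B_\nu$ and $\check B$ carry the factors $(1+|z|)^{-1}$ and $(1+|z|)^{-1/3}$, respectively.
\end{remark}

\begin{remark}
It is noted in \cite{D26W} that each expansion persists in a region larger than its half-plane. Those regions are not part of the two theorems and are not treated here. Also, condition (iii) was verified from the exact connection formulas of Whittaker's equation, whereas the theories of \cite{D26T,DGS17} apply to equations for which no such formulas are known.
\end{remark}

\end{document}
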